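\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Conventions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Dubrovin's duality for $tt^{*}$-geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Dubrovin's duality replaces the multiplication of a
Frobenius manifold by $X*Y=X\circ Y\circ E^{-1}$ and its metric by the
intersection form. We prove that it extends to $tt^{*}$-geometry. Every
complete positive $tt^{*}$-structure on an $F$-manifold determines a
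positive $tt^{*}$-structure on the dual $F$-manifold, compatible with the
intersection form. The dual hermitian metric is the minimum of a quadratic
functional along the flow of $E$, and the same formula along the flow of
the unit field returns the original metric. No semi-simplicity is assumed.
We also show that the pointwise twist by $E$ studied by David and Strachan
solves the $tt^{*}$-equations only when they decouple. As an application,
the Cecotti--Vafa metric of a simple singularity is expressed through a
harmonic metric which is characterized by the root system alone.

\section{Introduction}

Dubrovin \cite{dubrovin} attached to a Frobenius manifold
$(M,\circ,e,E,\tilde g)$ a second multiplication and a second metric,
\begin{equation}\label{dual}
X*Y=X\circ Y\circ E^{-1},\qquad g(X,Y)=\tilde g(E^{-1}\circ X,Y).
\end{equation}
They are defined off the discriminant $\Sigma$, where $E$ fails to be
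invertible, and they give a new solution of the WDVV equations. Manin
\cite{manin} asked which vector fields can play the role of $E$ on an
$F$-manifold \cite{HM}, and called them eventual identities. David and
Strachan \cite{DS} characterized these fields. They also showed that the
construction is an involution: $e$ is an eventual identity for $*$, and
twisting by it returns $\circ$.

The Frobenius manifolds of singularity theory carry a further,
non-holomorphic, structure. This is the $tt^{*}$-geometry of Cecotti and
Vafa \cite{CV}, whose basic notions are the following.

\begin{defn}\cite{hert,simpson2} i) Let $K\to N$ be a holomorphic vector
bundle with a holomorphic Higgs field $C$. A positive definite hermitian
metric $h$ on $K$, with Chern connection $D$, is called harmonic if
$D+z^{-1}C+zC^{\flat}$ is flat for all $z\in\C^{*}$. Here $C^{\flat}$ is
the adjoint of $C$. These flatness conditions are the $tt^{*}$-equations.

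\medskip

ii) Let $g$ be a holomorphic symmetric bilinear form on $K$ for which all
$C_{X}$ are symmetric. It is called compatible with $h$ if
$g=h(\cdot,k\,\cdot)$ for an antilinear involution $k$.
\end{defn}

\noindent A compatible form is a holomorphic isometry $K\to K^{*}$. Hence
$Dg=0$, $Dk=0$ and $kC_{X}k=C_{X}^{\flat}$, so $(K,C,h,k)$ is a
$DChk$-structure in the terminology of \cite{DS}. On an $F$-manifold we
take for $K$ the holomorphic tangent bundle $TM$, with $C_{X}Y=X\circ Y$.

The last Section of \cite{DS} asks whether such structures survive the
duality. The candidate considered there, for an eventual identity $\cE$
and a harmonic metric $\tilde h$, is the pointwise twist
\begin{equation}\label{twist}
\tilde h(\cE^{-1/2}\circ X,\cE^{-1/2}\circ Y).
\end{equation}
David and Strachan found necessary and sufficient conditions for
(\ref{twist}) to be harmonic and checked them for diagonal metrics. They
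concluded that the full $tt^{*}$-axioms might be too much to ask of the
dual. We show that these axioms do hold on the dual, but for a metric
whose value at a point depends on $\tilde h$ along the whole Euler orbit
of that point.

\begin{defn} Let $(M,\circ,e)$ be a holomorphic $F$-manifold with an Euler
field $E$ of weight one. A complete $tt^{*}$-structure on $M$ is a harmonic
metric $\tilde h$ together with a compatible form $\tilde g$, such that
$$
L_{e}\tilde h=0,\qquad L_{E-\bar E}\tilde h=0,\qquad
L_{E}\tilde g=(2-d)\tilde g\quad(d\in\mathbb{R}),
$$
and the flows $\varphi_{s}$ of $E$ and $\psi_{b}$ of $e$ exist for all
complex times.
\end{defn}

\noindent The three equations are among the axioms of Hertling's
CDV-structures \cite{hert}. Thus every positive CDV-structure with complete
flows is an example. We do not need $\tilde g$ to be flat.

Fix $\lambda\in\C^{*}$ and a point $x\in M$, and let $U$ be the
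endomorphism $E\circ$ of $T_{x}M$. The metrics
$\tilde h_{s}=e^{(d-1)\re s}(\varphi_{s}^{*}\tilde h)_{x}$ on $T_{x}M$
depend only on $\re s$, so we may regard $s$ as a point of the cylinder
$Z=\C/2\pi i\mathbb{Z}$. Let $d\sigma$ denote the Lebesgue measure divided
by $\pi$. For $x\notin\Sigma$ and $X\in T_{x}M$ we define
\begin{equation}\label{formula1}
h(X,X)=\inf_{f}\int_{Z}\Big(|X+(e^{s}U-\lambda)f|^{2}_{\tilde h_{s}}
+|\partial_{\bar s}f|^{2}_{\tilde h_{s}}\Big)\,d\sigma(s).
\end{equation}
The infimum is over the smooth maps $f:Z\to T_{x}M$ for which
$X+(e^{s}U-\lambda)f$ has compact support.

\begin{thm}\label{main} Let $(\tilde g,\tilde h)$ be a complete
$tt^{*}$-structure on $(M,\circ,e,E)$.

\medskip

i) Formula (\ref{formula1}) defines a harmonic metric $h$ on
$M\setminus\Sigma$ for the Higgs field $C_{X}Y=\lambda\,X*Y$, and the
intersection form $g$ is compatible with $h$. In particular, for
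$\lambda=1$ the dual (\ref{dual}) carries a canonical positive
$DChk$-structure.

\medskip

ii) Let $x\in M$ be a point at which no two eigenvalues of $U$ differ by
$\lambda$. Put $\Omega=\{b\in\C:\det(U+b)\neq0\}$ and
$h_{b}=(\psi_{b}^{*}h)_{x}$. Then
\begin{equation}\label{formula2}
\tilde h(X,X)=\inf_{f}\int_{\Omega}
\Big(|X+(\lambda(U+b)^{-1}-1)f|^{2}_{h_{b}}
+|\partial_{\bar b}f|^{2}_{h_{b}}\Big)\,d\sigma(b),
\end{equation}
where the infimum is over the smooth maps $f:\Omega\to T_{x}M$ for which
$X+(\lambda(U+b)^{-1}-1)f$ has compact support. Such points are dense, so
$h$ determines $\tilde h$.
\end{thm}

In these formulae $e^{s}U$ is the $\circ$-multiplication by $E$ at
$\varphi_{s}(x)$, and $(U+b)^{-1}$ is the $*$-multiplication by $e$ at
$\psi_{b}(x)$, both pulled back to $x$. For $\lambda=1$ they are therefore
exchanged by the involution $(\circ,E)\leftrightarrow(*,e)$ of \cite{DS}.
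The dual multiplication appears for a simple reason. If $u$ is a canonical
coordinate, the critical value of $s\mapsto e^{s}u-\lambda s$ is
$\lambda\log u$ plus a constant, and $\log u$ is a canonical coordinate of
the dual.

Analytically, (\ref{formula1}) is a Nahm transform, and we owe the method to
earlier work. The projection of a connection to a bundle of harmonic forms,
and the use of a Green's function to invert it, come from the theory of
instantons \cite{CG,BvB}. The transform of Hitchin's equations on a cylinder
was studied by Cherkis and Kapustin \cite{CK}. Szab\'o \cite{szabo}
constructed and inverted the transform on the Riemann sphere, under
genericity conditions on the singularities. Its counterparts for twistor
$D$-modules are Sabbah's Fourier--Laplace transform \cite{sabbah} and
Mochizuki's direct images \cite{mochizuki1}. Cecotti, Gaiotto and Vafa
\cite{CGV} discussed, in physical terms, the action of Nahm transforms on
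$tt^{*}$-geometry. What we add is that such a transform realizes
Dubrovin's duality together with the intersection form, by the formulae
(\ref{formula1}) and (\ref{formula2}). Our proof requires no description of
the singularities of $\tilde h$ at the ends of the orbits, and it applies
on the caustic as well. Positivity and completeness are used in an
essential way. We do not claim that every harmonic metric on the dual
arises from this construction.

The paper is organized as follows. In Section \ref{sec-dual} we construct
the dual metric, for Higgs bundles over an arbitrary base, and deduce
Theorem \ref{main} {\it i)}. In Section \ref{sec-inv} we prove the
inversion formula.

In Section \ref{sec-twist} we return to the pointwise twist (\ref{twist})
and describe the structures for which it can be harmonic. For an Euler
field, $\tilde h$ must be flat and diagonal.

In Section \ref{sec-app} we apply the duality to tame functions and to
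simple singularities.

\section{The dual harmonic metric}\label{sec-dual}

In this Section we prove the first part of Theorem \ref{main}. We start
with the notation which is used in the rest of the paper.

\begin{notations}{\rm Hermitian forms are linear in the first argument, and
$c$ denotes various positive constants. On $Z$ we put $\tau=e^{s}$ and
$\rho=(1+|\tau|^{2})^{1/2}$. With respect to $d\sigma$, the Dirac mass is
$\delta=\partial_{\bar s}(1/s)$.

Let $S$ be $Z$ or a plane domain, with coordinate $t$. Consider a vector
space with a hermitian metric depending smoothly on $t$, and an
endomorphism $A$ depending holomorphically on $t$, such that $\det A$ has
finitely many zeros. A smooth map $f$ is admissible for a vector $a$ if
$a+Af$ has compact support. We put
\begin{equation}\label{I}
I(a)=\inf_{f\ \mathrm{admissible}}\int_{S}
\big(|a+Af|^{2}+|\partial_{\bar t}f|^{2}\big)\,d\sigma .
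\end{equation}
Two admissible maps differ by a compactly supported map. If $\chi$ is a
compactly supported cut-off function, equal to $1$ near the zeros of
$\det A$, then $f=-(1-\chi)A^{-1}a$ is admissible. The corresponding pair
$(a+Af,\partial_{\bar t}f)$ is
$$
\omega_{a}=(\chi a,\ \partial_{\bar t}\chi\cdot A^{-1}a).
$$
The components of a pair $\omega$ are written $\omega'$, $\omega''$.}
\end{notations}

The $tt^{*}$-equations are preserved by holomorphic pull-backs and by a
change of sign of the Higgs field. They are also preserved when a closed
holomorphic scalar $1$-form is added to the Higgs field, and when the
metric is multiplied by the exponential of a pluriharmonic function.

We shall use Simpson's main estimate in the following form
(\cite{simpson2}; see \cite[Section 2.1.1]{mochizuki2}). Let $A\,dt$ be the
Higgs field of a harmonic bundle of rank $n$ on the disc $|t|<R$, and
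suppose that the eigenvalues of $A$ have modulus at most $m$. Then
\begin{equation}\label{simpson}
|A|\leq c_{n}(m+R^{-1})\quad\text{for }|t|\leq R/2 .
\end{equation}

The construction does not use the fact that the bundle is a tangent
bundle, and we prove the following more general statement.

\begin{thm}\label{bundle} Let $K\to N$ be a holomorphic vector bundle with
a Higgs field $C$ and a holomorphic endomorphism $U$ commuting with $C$.
Let $\tilde h$ be a harmonic metric on the pull-back of $K$ to $N\times Z$,
for the Higgs field $\tau(C+U\,ds)$. For $x\in N^{\times}=\{\det U\neq0\}$
and $a\in K_{x}$ put $h(a,a)=I(a)$, computed on $\{x\}\times Z$ with
$A=\tau U-\lambda$.

\medskip

i) $h$ is a harmonic metric on $K|_{N^{\times}}$ for the Higgs field
$\lambda U^{-1}C$.

\medskip

ii) If $\tilde g$ is a bilinear form on $K$ such that $\tau\tilde g$ is
compatible with $\tilde h$, then $g=\tilde g(U^{-1}\cdot,\cdot)$ is
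compatible with $h$.
\end{thm}

The proof needs four Lemmas. The metric $\tilde h$ is also harmonic for
$$
\theta=\tau C+A\,ds .
$$
Let $\nabla$ be its Chern connection and put $T=\lambda U^{-1}$. We work
over a small coordinate ball $B\subset N^{\times}$, and all constants are
uniform on $B$.

\begin{lem}\label{estimates} On $B\times Z$ we have $|\theta|\leq c\rho$.
Every covariant derivative of $\theta$, of $\theta^{\flat}$ and of the
curvature is bounded by a constant times a power of $\rho$. Outside
$B\times Z_{0}$, for a compact annulus $Z_{0}\subset Z$, we have
$|Af|\geq c\rho|f|$.
\end{lem}

\begin{proof} The eigenvalues of the components of $\theta$ are $O(\rho)$.
Applying (\ref{simpson}) to coordinate discs of a fixed radius we get
$|\theta|\leq c\rho$. Now take a ball of radius $c/\rho$ and rescale it to
unit size. In a flat frame for $\nabla+\theta+\theta^{\flat}$ the metric is
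a harmonic map to $GL_{n}(\C)/U(n)$ with bounded differential, where $n$ is
the rank of $K$. Interior regularity bounds all its derivatives. This gives
the second claim, since the curvature is $-[\theta,\theta^{\flat}]$.
Finally, $|\det A|\geq c\rho^{n}$ outside an annulus, because $U$ and
$\lambda$ are invertible. Hence
$|A^{-1}|\leq c|A|^{n-1}/|\det A|\leq c/\rho$ there.
\end{proof}

On a fibre $\{x\}\times Z$ we define two operators from sections to pairs
of sections, and their formal adjoints:
\begin{align*}
\cD_{1}f&=(Af,\nabla_{\bar s}f), &
\cD_{1}^{\dagger}\omega&=A^{\flat}\omega'-\nabla_{s}\omega'',\\
\cD_{2}f&=(\nabla_{s}f,A^{\flat}f), &
\cD_{2}^{\dagger}\omega&=A\omega''-\nabla_{\bar s}\omega'.
\end{align*}
The $tt^{*}$-equations on the fibre give
$\cD_{1}^{\dagger}\cD_{2}=\cD_{2}^{\dagger}\cD_{1}=0$ and
$\cD_{1}^{\dagger}\cD_{1}=\cD_{2}^{\dagger}\cD_{2}$. We call the last
operator $\Delta$, so that
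\begin{equation}\label{laplace}
\Delta=A^{\flat}A-\nabla_{s}\nabla_{\bar s}
=AA^{\flat}-\nabla_{\bar s}\nabla_{s}.
\end{equation}
Let $V$ be the space of sections with $\rho f,\nabla f\in L^{2}$, and $V'$
its dual. Let $\cS_{x}$ be the Fr\'echet space of sections with
$\rho^{k}\nabla^{m}f\in L^{2}$ for all $k,m\geq0$. Parallel transport along
the radii of $B$ identifies the bundles on the different fibres. By Lemma
\ref{estimates}, in this gauge $\theta$ and the connection coefficients,
with all their derivatives, are bounded by powers of $\rho$. Thus the
spaces $\cS_{x}$ are identified with a single space. We denote by $\cS$ the
space of smooth maps from $B$ to it. It is preserved by the components of
$\nabla$, $\theta$ and $\theta^{\flat}$. We use the same letters for spaces
of pairs.

\begin{lem}\label{green} i) The expression
$\|\cD_{1}f\|=\|\cD_{2}f\|$ is an equivalent norm on $V$. Hence
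$\Delta:V\to V'$ has an inverse $G$, and
$$
P=1-\cD_{1}G\cD_{1}^{\dagger}-\cD_{2}G\cD_{2}^{\dagger}
$$
is the orthogonal projection of the $L^{2}$ pairs onto
$\cH_{x}=\ker\cD_{1}^{\dagger}\cap\ker\cD_{2}^{\dagger}$.

\medskip

ii) The operators $G$ and $P$ preserve $\cS_{x}$ and $\cS$.
\end{lem}

\begin{proof} {\it i)} Compactly supported sections are dense in $V$. For
such a section $f$, Lemma \ref{estimates} bounds the norm of $\rho f$
outside $Z_{0}$ by $c\|Af\|$. Let $\chi$ be a cut-off function equal to $1$
near $Z_{0}$. The Poincar\'e inequality on a finite cylinder gives
$$
\|\chi f\|\leq c\|\partial_{\bar s}(\chi f)\|
\leq c\big(\|\partial_{\bar s}f\|+\|Af\|\big).
$$
Therefore $\|\rho f\|\leq c\|\cD_{1}f\|$. Since
$\|\cD_{1}f\|=\|\cD_{2}f\|$, this norm controls $\nabla f$ as well. The
converse bound follows from $|A|\leq c\rho$. The subspaces $\cD_{1}V$ and
$\cD_{2}V$ are closed and orthogonal, and $\cD_{i}G\cD_{i}^{\dagger}$ are
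the projections onto them.

{\it ii)} Let $f\in V$ with $\Delta f\in\cS_{x}$. The weight
$\mu=\min(\rho,R)^{k}$ is bounded and satisfies $|d\mu|\leq k\mu$.
Integration by parts gives
$$
\|\cD_{1}(\mu f)\|^{2}=\re\langle\Delta f,\mu^{2}f\rangle
+\|\partial_{\bar s}\mu\cdot f\|^{2}.
$$
Using {\it i)} and letting $R\to\infty$ we obtain
$\|\rho^{k+1}f\|\leq c_{k}(\|\rho^{k}\Delta f\|+\|\rho^{k}f\|)$. By
induction all the norms $\|\rho^{k}f\|$ are bounded by seminorms of
$\Delta f$. The same then holds for $\|\rho^{k}\nabla^{m}f\|$, by interior
elliptic estimates on discs of radius $1/\rho$ and Lemma \ref{estimates}.
Thus the operators $G_{x}$ preserve $\cS_{x}$ and are equicontinuous in
$x$. Since $\Delta_{x}$ depends smoothly on $x$, the identity
$G_{x}-G_{y}=G_{x}(\Delta_{y}-\Delta_{x})G_{y}$ shows that $G$ preserves
$\cS$. Hence so does $P$.
\end{proof}

We call a pair $\omega$, with distributions as components, closed if
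$\cD_{2}^{\dagger}\omega=0$. The class of a closed pair is the vector
\begin{equation}\label{class}
[\omega]=-\int_{Z}\tau U\big(\partial_{\bar s}\chi\cdot A^{-1}\omega'
+\chi\omega''\big)\,d\sigma\ \in K_{x},
\end{equation}
where $\chi$ is as in the Conventions.

\begin{lem}\label{classes} i) The class does not depend on $\chi$. It
satisfies $[(a,0)]=a$ and $[\tau\omega]=T[\omega]$, and it vanishes exactly
on the pairs $\cD_{1}f$.

\medskip

ii) The class map $\cH_{x}\to K_{x}$ is an isomorphism, with inverse
$a\mapsto P\omega_{a}$, and $h(a,a)=\|P\omega_{a}\|^{2}$. For every closed
$L^{2}$ pair we have $[P\omega]=[\omega]$ and
$|[\omega]|_{h}=\|P\omega\|$.
\end{lem}

\begin{proof} {\it i)} For $\omega=\cD_{1}f$ the integrand in (\ref{class})
is $\partial_{\bar s}(\tau U\chi f)$, so the class is zero. For any closed
$\omega$ we can solve $\partial_{\bar s}f=\omega''$ on $Z$. Then
$\omega=(F,0)+\cD_{1}f$, where $F=\sum_{j\in\mathbb{Z}}F_{j}\tau^{j}$ is
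holomorphic. By the residue theorem,
$$
[\omega]=\sum\Res\,(\tau-T)^{-1}F\,d\tau=\sum_{j}T^{j}F_{j}.
$$
If this vanishes, then $F=\sum_{j}(\tau^{j}-T^{j})F_{j}$ is divisible by
$A=U(\tau-T)$, so $(F,0)$ lies in the image of $\cD_{1}$. The other
claims are clear from the formula.

{\it ii)} For a closed $L^{2}$ pair we have
$\omega-P\omega=\cD_{1}G\cD_{1}^{\dagger}\omega$, so $[P\omega]=[\omega]$.
In particular $[P\omega_{a}]=a$. Suppose that $\omega\in\cH_{x}$ has class
zero. Then $\omega=\cD_{1}f$, and $f$ is smooth because $\omega$ is.
Outside $Z_{0}$ we have $f=A^{-1}\omega'$, so $\rho f\in L^{2}$. Also
$\partial_{\bar s}f\in L^{2}$. Cutting $f$ off, we see that $\omega$ lies
in the closed subspace $\cD_{1}V$. Hence $\omega=0$. Finally, the
admissible maps give exactly the pairs $\omega_{a}+\cD_{1}f$ with $f$
smooth and compactly supported. The infimum of their norms is
$\|P\omega_{a}\|$.
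\end{proof}

It follows that $h$ is a smooth, positive definite hermitian metric, and
that the spaces $\cH_{x}$ form a bundle $\cH$ whose smooth sections lie in
$\cS$. The last Lemma will be used both on $Z$ and on $\Omega$.

\begin{lem}\label{residue} Let $A_{1}$, $A_{2}$ act on vector spaces
$K_{1}$, $K_{2}$ as in the Conventions. Let $q:K_{1}\times K_{2}\to\C$ be a
bilinear pairing, holomorphic in $t\in S$, with
$q(A_{1}\cdot,\cdot)=q(\cdot,A_{2}\cdot)$. If $f_{i}$ is admissible for
$a_{i}$ and $\omega_{i}=(a_{i}+A_{i}f_{i},\partial_{\bar t}f_{i})$, then
$$
-\int_{S}\big(q(\omega_{1}',\omega_{2}'')+q(\omega_{1}'',\omega_{2}')\big)
\,d\sigma=\sum\Res\,q(A_{1}^{-1}a_{1},a_{2})\,dt .
$$
If moreover $|q(v_{1},v_{2})|\leq|v_{1}||v_{2}|$ everywhere, the right hand
side has modulus at most $(I(a_{1})I(a_{2}))^{1/2}$.
\end{lem}

\begin{proof} We have
$A_{2}\omega_{2}''=\partial_{\bar t}\omega_{2}'$. Adding a compactly
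supported map $f$ to $f_{1}$ therefore changes the integrand by
$\partial_{\bar t}\,q(f,\omega_{2}')$, and the integral is unchanged. The
same holds for $f_{2}$. For $\omega_{i}=\omega_{a_{i}}$, with a common
cut-off function $\chi$, the integrand is
$\partial_{\bar t}(\chi^{2})\,q(A_{1}^{-1}a_{1},a_{2})$. This gives the
formula. The bound follows from the Cauchy--Schwarz inequality.
\end{proof}

{\bf Proof of Theorem \ref{bundle}.} {\it i)} Fix $z\in\C^{*}$. Consider
the operators
$$
\nabla_{X}+z^{-1}\theta_{X},\qquad\nabla_{\bar X}+z\theta_{X}^{\flat},
$$
where $X$ is a coordinate vector field on $B$, acting componentwise on
pairs. Since $\nabla+z^{-1}\theta+z\theta^{\flat}$ is flat, they commute
with each other and with
\begin{align*}
(\cD_{1}+z\cD_{2})f&=\big((A+z\nabla_{s})f,\
(\nabla_{\bar s}+zA^{\flat})f\big),\\
(\cD_{2}^{\dagger}-z\cD_{1}^{\dagger})\omega&=
(A+z\nabla_{s})\omega''-(\nabla_{\bar s}+zA^{\flat})\omega'.
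\end{align*}
Let $L_{1}$, $L_{2}$ be two of these operators and let $\omega$ be a smooth
section of $\cH$. Then $L_{2}\omega$ is annihilated by
$\cD_{2}^{\dagger}-z\cD_{1}^{\dagger}$, and the formula for $P$ gives
$$
L_{2}\omega=PL_{2}\omega+(\cD_{1}+z\cD_{2})f,\qquad
f=G\cD_{1}^{\dagger}L_{2}\omega\in\cS .
$$
We apply $PL_{1}$ to this relation. The last term becomes
$P(\cD_{1}+z\cD_{2})L_{1}f$, which is zero because $L_{1}f\in\cS$. Thus
$PL_{1}PL_{2}\omega=PL_{1}L_{2}\omega$, and this is symmetric in $L_{1}$
and $L_{2}$. We conclude that the connection
$$
P\nabla+z^{-1}P\theta+zP\theta^{\flat}
$$
on $\cH$ is flat for every $z$. The connection $P\nabla$ is unitary, and
$P\theta_{X}^{\flat}$ is the adjoint of $P\theta_{X}$.

It remains to identify these operators on $K$. The pairs
$\nabla_{\bar X}\omega$ and $\theta_{X}\omega=\tau C_{X}\omega$ are closed.
The coefficients in (\ref{class}) are holomorphic in $x$ and commute with
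$C_{X}$. By Lemma \ref{classes},
$$
[P\nabla_{\bar X}\omega]=\bar\partial_{\bar X}[\omega],\qquad
[P\theta_{X}\omega]=TC_{X}[\omega].
$$
Hence $P\nabla$ is the Chern connection of $(K,h)$ and $P\theta$ is the
Higgs field $\lambda U^{-1}C$.

{\it ii)} Write $\tau\tilde g=\tilde h(\cdot,\tilde k\,\cdot)$ and define
$k\omega=-(\tilde k\omega'',\tilde k\omega')$. This is an antiunitary
involution of the $L^{2}$ pairs. Since $\tilde k$ is parallel and
$\tilde kA\tilde k=A^{\flat}$, we have $k\cD_{1}f=-\cD_{2}\tilde kf$. So
$k$ exchanges $\cD_{1}V$ and $\cD_{2}V$, and it restricts to an involution
of $\cH_{x}\cong K_{x}$. For $a_{1},a_{2}\in K_{x}$ the differences
$\omega_{a_{1}}-P\omega_{a_{1}}$ and $k\omega_{a_{2}}-kP\omega_{a_{2}}$ lie
in $\cD_{1}V$ and $\cD_{2}V$ respectively. By orthogonality, and by Lemma
\ref{residue} with $q=\tau\tilde g$,
$$
h(a_{1},ka_{2})=\langle\omega_{a_{1}},k\omega_{a_{2}}\rangle
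=\sum\Res\,\tilde g\big((\tau U-\lambda)^{-1}a_{1},a_{2}\big)\,d\tau
=\tilde g(U^{-1}a_{1},a_{2}).
$$
Finally, $g$ and the Higgs field are symmetric because $U$ and the $C_{X}$
are commuting $\tilde g$-symmetric endomorphisms. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main} {\it i)}.} Pull back $(TM,\circ,\tilde h)$
by the map $(x,s)\mapsto\varphi_{s}(x)$, and identify
$T_{\varphi_{s}(x)}M$ with $T_{x}M$ by the flow. Since
$\varphi_{s}^{*}(\circ)=e^{s}\circ$ and the flow preserves $E$, the
pulled-back Higgs field is $\tau(C+U\,ds)$, with $C_{X}=X\circ$. The metric
$\varphi_{s}^{*}\tilde h$ is harmonic and compatible with
$e^{(2-d)s}\tilde g$. Hence $\tilde h_{s}$ is harmonic and compatible with
$\tau\tilde g$, and it descends to $M\times Z$. Theorem \ref{bundle}
applies, and $U^{-1}C_{X}Y=X*Y$. \hfill$\Box$

\section{Inversion of the duality}\label{sec-inv}

In this Section we prove the second part of Theorem \ref{main}, which
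concerns a single tangent space. Let $U$ be an endomorphism of a vector
space $K$, no two of whose eigenvalues differ by $\lambda$. Let $\tilde h$
be a harmonic metric on $Z\times K$ for the Higgs field $\tau U\,ds$. On
$\C\times Z$ this metric is also harmonic for
$$
\tau U\,ds+d(\tau b)=\tau\big(db+(U+b)\,ds\big).
$$
Theorem \ref{bundle} therefore gives a harmonic metric $h_{b}$ over
$\Omega=\{\det(U+b)\neq0\}$, with Higgs field $T\,db$, where now
$$
T=\lambda(U+b)^{-1},\qquad A=\tau(U+b)-\lambda .
$$
The operators of Section \ref{sec-dual} depend on $b$, while the space $V$
does not. Let $J(a)$ be the infimum (\ref{I}) on $\Omega$, for the metric
$h_{b}$ and the endomorphism $T-1$. We write $|a|$ for the
$\tilde h$-norm of $a$ at $s=0$.

\begin{prop}\label{inversion} For every $a\in K$ we have $J(a)=|a|^{2}$.
\end{prop}

We shall construct a test function from the Green's function of $\Delta$
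with pole at $s=0$. By our hypothesis on the eigenvalues, $A$ is invertible
at $s=0$ when $b$ lies in the finite set $\C\setminus\Omega$. Choose a
cut-off function $\kappa$ on $Z$, equal to $1$ near $0$. We take its support
so small that $A$ is invertible on it for all $b$ close to
$\C\setminus\Omega$. Fix $a\in K$ and put
$$
\gamma^{0}=-\kappa\log|s|^{2}\,a,\qquad
r=\delta\,a+\nabla_{s}\nabla_{\bar s}\gamma^{0}.
$$
The section $r$ has compact support and is $O(|s|^{-1})$. It belongs to
$V'$ by the Sobolev embedding theorem. For $b\in\Omega$ define
\begin{equation}\label{Phi}
\Phi(b)=\max_{w\in V}\Big(2\re\langle r,w\rangle-\|\nabla_{\bar s}w\|^{2}
-\|A(\gamma^{0}+w)\|^{2}\Big).
\end{equation}
The maximum is attained at $w_{b}=G(r-A^{\flat}A\gamma^{0})$, which is a
smooth function of $b$ with values in $V$. The section
$\gamma=\gamma^{0}+w_{b}$ satisfies $\Delta\gamma=\delta\,a$. By Lemma
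\ref{green}, $(1-\kappa)\gamma$ and all its derivatives are square
integrable against every power of $\rho$. Consider the $L^{2}$ pairs
$$
\xi=(\tau\gamma,0),\qquad\eta=(0,\bar\tau\gamma).
$$

\begin{lem}\label{energy} On $\Omega$ we have
$\|P\xi\|^{2}+\|P\eta\|^{2}=-\partial_{b}\partial_{\bar b}\Phi$.
\end{lem}

\begin{proof} For $v\in V'$ write $\|v\|_{-}^{2}=\langle Gv,v\rangle$. Since
$w_{b}$ is a critical point in (\ref{Phi}), we have
$\partial_{b}\Phi=-\langle\tau\gamma,A\gamma\rangle$. Differentiating
$\Delta\gamma=\delta\,a$ gives
$$
\partial_{b}\gamma=-G(\tau A^{\flat}\gamma)=-G\cD_{1}^{\dagger}\xi,\qquad
\partial_{\bar b}\gamma=-G(\bar\tau A\gamma)=-G\cD_{2}^{\dagger}\eta .
$$
It follows that
\begin{equation}\label{hess}
-\partial_{b}\partial_{\bar b}\Phi=\|\tau\gamma\|^{2}
-\|\cD_{1}^{\dagger}\xi\|_{-}^{2}-\|\cD_{2}^{\dagger}\eta\|_{-}^{2}.
\end{equation}
The sections $(\tau-1)\gamma$ and $(\bar\tau-1)\gamma$ belong to $V$. Using
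the two expressions (\ref{laplace}) and $(\tau-1)\delta=0$, we find
$$
\Delta\big((\tau-1)\gamma\big)=-\tau\nabla_{\bar s}\gamma
=\cD_{2}^{\dagger}\xi,\qquad
\Delta\big((\bar\tau-1)\gamma\big)=-\bar\tau\nabla_{s}\gamma
=\cD_{1}^{\dagger}\eta .
$$
Therefore
\begin{align*}
\|\cD_{2}^{\dagger}\xi\|_{-}^{2}+\|\cD_{1}^{\dagger}\eta\|_{-}^{2}
&=\big\langle\nabla_{s}((\tau-1)\gamma),\tau\gamma\big\rangle
+\big\langle\bar\tau\gamma,\nabla_{\bar s}((\bar\tau-1)\gamma)\big\rangle\\
&=2\|\tau\gamma\|^{2}
+\int_{Z}(\tau-1)\bar\tau\,\partial_{s}|\gamma|^{2}\,d\sigma
=\|\tau\gamma\|^{2}.
\end{align*}
In the last step we integrated by parts, which is allowed because
$(\tau-1)\bar\tau|\gamma|^{2}$ and its first derivatives are integrable.
For any $L^{2}$ pair,
$\|P\omega\|^{2}=\|\omega\|^{2}-\|\cD_{1}^{\dagger}\omega\|_{-}^{2}
-\|\cD_{2}^{\dagger}\omega\|_{-}^{2}$. We add these identities for $\xi$
and $\eta$ and compare with (\ref{hess}).
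\end{proof}

\begin{lem}\label{mass} We have
$\int_{\Omega}(\|P\xi\|^{2}+\|P\eta\|^{2})\,d\sigma\leq|a|^{2}$.
\end{lem}

\begin{proof} By Lemma \ref{energy}, $\Phi$ is superharmonic on $\Omega$.
The choice $w=0$ in (\ref{Phi}) shows that $\Phi$ is bounded below on
bounded subsets of $\C$. Hence it extends to a superharmonic function on
$\C$.

For large $|b|$ choose the Lipschitz section $w$ which equals
$-\log|b|^{2}\,a$ on the disc $|s|\leq1/|b|$ and $-\gamma^{0}$ outside it.
Then $\gamma^{0}+w$ equals $-\log|bs|^{2}\,a$ on this disc and vanishes
elsewhere. As $|A|\leq c|b|$ on the disc, $\|A(\gamma^{0}+w)\|$ is bounded
independently of $b$. So is $\langle r,w\rangle$, since
$|w|\leq|\gamma^{0}|$. Finally, $|a|^{2}_{\tilde h_{s}}=|a|^{2}+O(|s|)$
gives $\|\nabla_{\bar s}w\|^{2}=|a|^{2}\log|b|^{2}+O(1)$. Thus
$$
\Phi(b)\geq-|a|^{2}\log|b|^{2}-c .
$$
By Jensen's formula, the total mass of
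$-\partial_{b}\partial_{\bar b}\Phi\,d\sigma$ is at most $|a|^{2}$.
\end{proof}

\begin{lem}\label{upper} We have $J(a)\leq|a|^{2}$.
\end{lem}

\begin{proof} The pairs $\beta=\cD_{2}\gamma$ and
$\beta^{0}=(-a/(\tau-1),0)$ are both mapped to $\delta\,a$ by
$\cD_{2}^{\dagger}$. Hence
$$
p(b)=[\beta^{0}-\beta]
$$
is defined, and it is a smooth function of $b$ by (\ref{class}). We have
$$
(\tau-1)\beta=\cD_{2}\big((\tau-1)\gamma\big)-\xi,\qquad
\partial_{\bar b}\beta=\cD_{2}(\partial_{\bar b}\gamma)+\eta .
$$
Both are $L^{2}$ pairs. The first is closed because $(\tau-1)\delta=0$, and
the second because $\cD_{2}^{\dagger}$ is holomorphic in $b$. By Lemma
\ref{classes} their classes are $-[P\xi]$ and $[P\eta]$. Since
multiplication by $\tau$ acts on classes as $T$, and the coefficients in
(\ref{class}) are holomorphic in $b$, we obtain
\begin{equation}\label{p}
a+(T-1)p=[P\xi],\qquad\partial_{\bar b}p=-[P\eta].
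\end{equation}
By Lemma \ref{mass}, the integral in the definition of $J(a)$ is at most
$|a|^{2}$ for the map $p$.

It remains to approximate $p$ by admissible maps. Near the ends of $\Omega$
the endomorphism $T-1$ is invertible, and we put
$$
p_{0}=p+(T-1)^{-1}a=(T-1)^{-1}[P\xi].
$$
Near $b=\infty$, the estimate (\ref{simpson}) on discs of radius $|b|/2$
gives $|T|_{h_{b}}\leq c/|b|$. Hence $|p_{0}|_{h_{b}}\leq2\|P\xi\|$ is
square integrable there. Near a point of $\C\setminus\Omega$ consider the
pair
$$
\beta^{1}=-(\tau-1)^{-1}\big(\kappa a,\
\partial_{\bar s}\kappa\cdot A^{-1}a\big).
$$
It satisfies $\cD_{2}^{\dagger}\beta^{1}=\delta\,a$ and
$(\tau-1)\beta^{1}=-\cD_{1}(\kappa A^{-1}a)$. Thus
$(T-1)[\beta^{1}-\beta]=[P\xi]$, that is, $p_{0}=[\beta^{1}-\beta]$. Now
$$
\beta^{1}-\beta=(\beta^{1}-\cD_{2}\gamma^{0})-\cD_{2}w_{b}.
$$
The poles cancel in the first term, which is supported in the support of
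$\kappa$ and is $O(1+|\log|s||)$ uniformly in $b$. The second term is
annihilated by $P$. By Lemma \ref{classes},
$|p_{0}|_{h_{b}}\leq\|\beta^{1}-\cD_{2}\gamma^{0}\|$ is bounded near the
point.

Choose compactly supported cut-off functions $0\leq\chi_{j}\leq1$ on
$\Omega$, equal to $1$ on an exhausting sequence of compact sets. We take
them with uniformly bounded gradient near infinity, and with Dirichlet
integral tending to zero near the punctures; the usual logarithmic cut-offs
have the latter property. Then $\partial_{\bar b}\chi_{j}\cdot p_{0}\to0$
in $L^{2}$. The maps $p_{j}=p-(1-\chi_{j})p_{0}$ satisfy
$$
a+(T-1)p_{j}=\chi_{j}[P\xi],\qquad
\partial_{\bar b}p_{j}=-\chi_{j}[P\eta]
+\partial_{\bar b}\chi_{j}\cdot p_{0}.
$$
They are admissible, and the Lemma follows on letting $j\to\infty$.
\end{proof}

{\bf Proof of Proposition \ref{inversion}.} Give $K^{*}$ the transpose of
$U$ and the metric $|\tau|^{2}\tilde h^{*}$, where $\tilde h^{*}$ is dual
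to $\tilde h$. These data satisfy the hypotheses of this Section. Let
$h_{b}'$ and $J'$ be the corresponding objects. Lemma \ref{residue} on $Z$,
with $q(a,\alpha)=\tau\,\alpha(a)$, gives
$$
|\alpha((U+b)^{-1}a)|\leq|a|_{h_{b}}\,|\alpha|_{h_{b}'},\qquad
a\in K,\ \alpha\in K^{*}.
$$
We may therefore apply the same Lemma on $\Omega$, with
$q(a,\alpha)=\alpha((U+b)^{-1}a)$. The poles of
$$
q\big((T-1)^{-1}a,\alpha\big)=\alpha\big((\lambda-U-b)^{-1}a\big)
$$
all lie in $\Omega$, and the sum of the residues is $-\alpha(a)$. Using
Lemma \ref{upper} for $K^{*}$, we get
$$
|\alpha(a)|^{2}\leq J(a)J'(\alpha)\leq J(a)\,|\alpha|^{2}.
$$
As $\alpha$ is arbitrary, $J(a)\geq|a|^{2}$. Together with Lemma
\ref{upper} this proves the Proposition. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main} {\it ii)}.} We have $L_{e}(\circ)=0$ and
$[e,E]=e$. Hence the flow of $e$ identifies the endomorphism $E\circ$ at
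$\psi_{b}(x)$ with $U+b$, and
$\varphi_{s}\psi_{b}=\psi_{e^{s}b}\varphi_{s}$. Since $\tilde h$ is
invariant under the flow of $e$, this flow also identifies the metrics
$\tilde h_{s}$ at $x$ and at $\psi_{b}(x)$. So $(\psi_{b}^{*}h)_{x}$ is the
metric $h_{b}$ of this Section, and (\ref{formula2}) is Proposition
\ref{inversion}. Finally, the flow of $E$ multiplies the eigenvalues of $U$
by $e^{s}$. For any $x$, the hypothesis on the eigenvalues thus holds at
$\varphi_{s}(x)$ for all $s$ outside a discrete set. \hfill$\Box$

\section{Duality and pointwise twists}\label{sec-twist}

We now show that the twist of \cite{DS} cannot replace (\ref{formula1}).
In this Section $\cE$ is an arbitrary eventual identity and no completeness
is assumed.

\begin{thm}\label{rigid} Let $\tilde h$ be a harmonic metric on a
holomorphic $F$-manifold $(M,\circ,e)$. Suppose that the twist
(\ref{twist}) is harmonic for the multiplication $X\circ Y\circ\cE^{-1}$.

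\medskip

i) Locally on a dense open subset, $TM$ is an orthogonal direct sum of
parallel ideals. Each of them either has rank one, or is multiplied by
$\cE$ as by a constant of modulus one.

\medskip

ii) If $\cE$ is an Euler field of weight one, then $\circ$ is semi-simple,
its primitive idempotents are orthogonal, and $\tilde h$ is flat.
\end{thm}

\begin{proof} Put $C_{X}=X\circ$ and $Q=\cE^{-1}\circ$. Multiplication by
$\cE^{-1/2}$ commutes with the Higgs fields, and it is an isometry from the
twisted metric to $\tilde h$. Thus $\tilde h$ is harmonic for both $C$ and
$QC$. Comparing the two expressions for its curvature we get
\begin{equation}\label{comm}
[C_{X},C_{Y}^{\flat}]=[QC_{X},(QC_{Y})^{\flat}].
\end{equation}
For $Y=e$ this says that $Q^{\flat}$ commutes with every multiplication
operator. In particular $Q$ is normal. On a dense open set its spectral
projections are holomorphic. Being self-adjoint, they are parallel, and
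they commute with $C$ and $C^{\flat}$. On the eigenbundle with eigenvalue
$t$, relation (\ref{comm}) becomes
$$
(1-|t|^{2})\,[C_{X},C_{Y}^{\flat}]=0 .
$$
If $|t|=1$ identically, the holomorphic function $t$ is constant. Otherwise
the $C_{X}$ are commuting normal operators on this ideal. The ideal is then
semi-simple with orthogonal primitive idempotents, and the corresponding
projections are again parallel. This proves {\it i)}.

If $\cE$ is Euler of weight one, then $\cE(t)=-t$, so no eigenvalue is
constant. Hence $[C_{X},C_{Y}^{\flat}]=0$ on a dense set, and so
everywhere. Claim {\it ii)} follows.
\end{proof}

\begin{rem}{\rm Consider a complete $tt^{*}$-structure in the decoupled case
of Theorem \ref{rigid} {\it ii)}. The metric (\ref{formula1}) is then
diagonal, and a diagonal metric is determined by its compatibility with
$g$. It therefore coincides with (\ref{twist}), for every $\lambda$. Thus
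Theorem \ref{main} agrees with the twist by $E$ whenever the latter is
harmonic.}
\end{rem}

\section{Applications to singularity theory}\label{sec-app}

\subsection{Tame functions}

Hertling encodes $tt^{*}$-geometry in variations of TERP-structures
\cite[Section 2]{hert}. Such a variation, of weight $w$ over $N$, is a
bundle on $\C_{z}\times N$ with a meromorphic connection, a real structure
and a pairing. It induces on its restriction $K$ to $z=0$ a Higgs field
$C$, an endomorphism $\mathcal U$ and a bilinear form $\tilde g$. When it
is pure and polarized, it also induces a harmonic metric compatible with
$\tilde g$ \cite[Theorem 2.19]{hert}.

\begin{cor}\label{terp} Consider a variation of TERP-structures whose
rescalings $z\mapsto z/\tau$ are pure and polarized for all $\tau\in\C^{*}$.
Over the set where $\mathcal U$ is invertible, $K$ has a canonical harmonic
metric for each Higgs field $\lambda\,\mathcal U^{-1}C$,
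$\lambda\in\C^{*}$. It is compatible with
$\tilde g(\mathcal U^{-1}\cdot,\cdot)$.
\end{cor}

\begin{proof} The rescalings form a variation over $N\times Z$, with Higgs
field $\tau(C-\mathcal U\,ds)$ and bilinear form $\tau^{-w}\tilde g$. Its
harmonic metric, multiplied by $|\tau|^{w+1}$, is compatible with
$\tau\tilde g$. Apply Theorem \ref{bundle} with $U=-\mathcal U$. The
resulting signs do not affect the conclusion.
\end{proof}

By a theorem of Sabbah, the TERP-structure of a cohomologically tame
function $F$ on a smooth affine variety is pure and polarized
(\cite[Section 4]{sabbah}; see also \cite[Section 11]{HS}). Its rescalings
are the TERP-structures of the tame functions $\tau F$. The Corollary thus
applies to every variation defined by a family of tame functions, in any
number of variables. On the Jacobian algebras it replaces multiplication
by $\partial_{X}F$ with multiplication by $\lambda\,\partial_{X}\log F$.

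\subsection{Simple singularities}

Let $M$ be the base of the semi-universal unfolding of a singularity of
type $A$, $D$ or $E$. As a Frobenius manifold it is the orbit space
$\mathfrak h/W$ of the corresponding Weyl group \cite{hertbook}, and the
flows of $e$ and $E$ are complete. It carries a canonical CDV-structure
outside a real analytic subset \cite[Theorem 1.3]{hert}. All members of the
unfolding are tame. By Sabbah's theorem this subset is therefore empty, and
the Cecotti--Vafa metric $\tilde h$ is positive definite. So we have a
complete $tt^{*}$-structure.

The dual structure lifts to the complement $\mathfrak h^{\mathrm{reg}}$ of
the mirrors. There $g$ is a constant $W$-invariant form, the flow of $E$
consists of dilations, and the Higgs field of $\lambda*$ is
\begin{equation}\label{roots}
\lambda\sum_{\alpha>0}(\alpha^{\vee}\otimes\alpha)\,\frac{d\alpha}{\alpha},
\end{equation}
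the sum being over the positive roots \cite[Section 5]{dubrovin}. We regard
a hermitian metric on $T\mathfrak h^{\mathrm{reg}}$ as a matrix-valued
function, using linear coordinates on $\mathfrak h$.

\begin{thm}\label{ade} The Higgs field (\ref{roots}) has exactly one
harmonic metric which is compatible with $g$, homogeneous of degree zero
under complex dilations, and bounded near every point lying on a single
mirror. This metric is $W$-invariant, and the Cecotti--Vafa metric of the
singularity is obtained from it by formula (\ref{formula2}).
\end{thm}

\begin{proof} Let $h$ be the metric of Theorem \ref{main}. We show that its
lift has the stated properties and that these determine it. A translation
of $s$ in (\ref{formula1}) gives $\varphi_{t}^{*}h=e^{(1-d)\re t}h$. Since
$\varphi_{t}^{*}g=e^{(1-d)t}g$ and $g$ is constant, $h$ is homogeneous of
degree zero.

Consider a point lying on a single mirror. Near its image in $M$, the
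endomorphism $U$ has a simple eigenvalue $u$ which vanishes on $\Sigma$,
and the other eigenvalues are non-zero. Let $e_{0}$ be the idempotent
corresponding to $u$ and $K'$ the complementary ideal. Then $du(e_{0})=1$
and $du(K')=0$.

For a holomorphic section $a$ of $K'$, the pair $\omega_{a}$ may be formed
with a cut-off function equal to $1$ only near the zeros of
$\det(A|_{K'})$. These zeros stay in a compact subset of $Z$ as $u\to0$.
Hence $h(a,a)$ is bounded near $\Sigma$. The component of the dual Higgs
field along $e_{0}$ is $\lambda\pi_{0}/u$, where $\pi_{0}=e_{0}\circ$. We
apply (\ref{simpson}) to discs of radius $|u|/2$ in the orbits of $e_{0}$,
and find that $|\pi_{0}|_{h}$ is bounded. Since $g$ is compatible with $h$,
$$
|\pi_{0}|_{h}=h(e_{0},e_{0})/|g(e_{0},e_{0})|.
$$
So $f_{0}=g(e_{0},e_{0})^{-1/2}e_{0}$ has bounded norm. Complete it by a
holomorphic $g$-orthonormal frame $f_{1},\dots,f_{n-1}$ of $K'$. The latter
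fields are tangent to $\Sigma$, and $f_{0}$ is $\sqrt u\,e_{0}$ times a
unit. All of them therefore lift to holomorphic vector fields across the
mirror. Being $g$-orthonormal, they form a frame there. This proves that
$h$ is bounded.

Let $h'$ be a second metric with the same properties. By compatibility with
$g$, the inverses of $h$ and $h'$ are also bounded near the points
considered. Every point of $\mathfrak h^{\mathrm{reg}}$ lies on an affine
line $\ell$ which has its direction in $\mathfrak h^{\mathrm{reg}}$ and
meets the mirrors at distinct points. On
$\ell\cap\mathfrak h^{\mathrm{reg}}$ the endomorphism $H=h^{-1}h'$ is
bounded; at infinity this follows from homogeneity. By
\cite[Lemma 3.1]{simpson1}, $\operatorname{tr}H$ is subharmonic, and it is
harmonic only if $H$ is holomorphic and commutes with the Higgs field along
$\ell$. A bounded subharmonic function on a plane with finitely many
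punctures is constant. Hence $H$ is holomorphic and bounded, and so
constant, on $\ell$. It commutes with the residues
$\alpha^{\vee}\otimes\alpha$, so it is a positive scalar by irreducibility
of the root system. Compatibility with $g$ gives $\det H=1$, whence $H=1$.

Thus $h'$ is the lift of $h$. The last claims follow from Theorem
\ref{main}.
\end{proof}

The Frobenius structure of $\mathfrak h/W$ can be recovered from the
Euclidean form on $\mathfrak h$ and the flow of the unit field. Theorem
\ref{ade} is the corresponding statement for its $tt^{*}$-geometry, with
the Euclidean form replaced by the harmonic metric of the root system.

\end{document}
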